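\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\title[Prescribed $r$-gaps between zeros]{A note on prescribed $r$-gaps between zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, gaps between zeros, resonance method, twisted second moment}
\subjclass{Primary 11M06; Secondary 11M26, 11L05}

\begin{document}

\begin{abstract}
In this note, we show unconditionally that the $r$-gaps starting from a single zero of the Riemann zeta-function can be prescribed for all $r$ at once.
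Every perturbation of the average spacings with $\ell^2$-norm below $\sqrt{264/107}=1.5707\ldots$ is followed, up to a small error, by a run of about $\log T/\log\log T$ consecutive zeros at height $T$.
In particular, the relative deviation of an $r$-gap from its average exceeds $1.57/\sqrt r$ infinitely often, in either direction, for each large $r$.
We also find zeros at which the inequalities of Selberg and Inoue hold simultaneously for all $r$ in a growing range, with any exponent greater than $1/2$ in place of $2/3$.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Write $0<\gamma_1\le\gamma_2\le\cdots$ for the ordinates of the zeros $\rho=\beta+i\gamma$ of $\zeta$ in the upper half-plane, repeated according to multiplicity, and $N(t)$ for their counting function.
If $t\ge2$ is not an ordinate, the Riemann--von Mangoldt formula reads
\begin{equation}\label{RvM}
N(t)=\frac{t}{2\pi}\log\frac{t}{2\pi e}+\frac78+S(t)+O\Big(\frac1t\Big),
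\qquad S(t)=\frac1\pi\arg\zeta(\tfrac12+it).
\end{equation}
Thus the normalized $r$-gap
\[
G_r(n)=\frac{\gamma_{n+r}-\gamma_n}{2\pi r/\log\gamma_n}
\]
is $1$ on average.
Put $\lambda_r=\limsup_{n\to\infty}G_r(n)$ and $\mu_r=\liminf_{n\to\infty}G_r(n)$.
One expects that $\lambda_r=+\infty$ and $\mu_r=0$.
For recent work on the case $r=1$, see \cite{BH, DPC}.

For general $r$, Selberg \cite[p.~355]{SCP} stated without proof that
\begin{equation}\label{Sel}
\lambda_r>1+\frac{\Theta}{r^{\alpha}}\quad\text{and}\quad\mu_r<1-\frac{\Theta}{r^{\alpha}}
\end{equation}
for an absolute $\Theta>0$, with $\alpha=2/3$, and with $\alpha=1/2$ under the Riemann Hypothesis.
Conrey and Turnage-Butterbaugh \cite{CTB} proved the conditional statement, and Inoue \cite{In} deduced the unconditional one from a theorem of Tsang \cite{Ts}.
Zhao \cite{Zh} extended both to a positive proportion of the zeros; for large $r$, the unconditional result there has $\alpha=2/3$ and $\Theta=0.01834$.
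Under the Riemann Hypothesis, Inoue, Kobayashi, and Toma \cite{IKT} reached $\alpha=1/2$ and $\Theta=\sqrt2-o(1)$ as $r\to\infty$.

These results treat one value of $r$ at a time.
In this note, we control the whole function $r\mapsto G_r(n)$, from above and from below, without any hypothesis.

\begin{theorem}\label{T1}
Let $0<E<264/107$. There is a constant $C=C(E)$ with the following property.
Let $T$ be large in terms of $E$, let $R$ be an integer with $1\le R\le\log T/\log\log T$, and let $\kappa_1,\dots,\kappa_R$ be real numbers with $\sum_j\kappa_j^2\le E$.
Then there are at least $e^{-CR}\,T\log T$ indices $n$ with $\gamma_n\in[T,2T]$ such that
\[
\bigg|\frac{\gamma_{n+r}-\gamma_n}{2\pi/\log\gamma_n}-\sum_{j\le r}(1+\kappa_j)\bigg|
\le C\Big(\log 2r+\frac{r}{\sqrt R}\Big)\qquad\text{for all }1\le r\le R.
\]
\end{theorem}

This improves Inoue's theorem in two ways.
The first concerns a single $r$.
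Although the result is unconditional, its constant is larger than the conditional constant $\sqrt2$ of \cite{IKT}.

\begin{theorem}\label{T2}
Let $0<\Theta<\sqrt{264/107}=1.5707\ldots$. Then
\[
\lambda_r>1+\frac{\Theta}{\sqrt r}\quad\text{and}\quad\mu_r<1-\frac{\Theta}{\sqrt r}
\]
for all large $r$.
Moreover, there is $C=C(\Theta)$ such that, for large $T$ and $C\le r\le \log T/(C\log\log T)$, each of the inequalities $\pm(G_r(n)-1)>\Theta/\sqrt r$ holds for at least $e^{-Cr}\,T\log T$ indices $n$ with $\gamma_n\in[T,2T]$.
\end{theorem}

The second is that the same $n$ can serve for every $r$.

\begin{theorem}\label{T3}
There is an absolute constant $c>0$ with the following property.
Let $\kappa_1\ge\kappa_2\ge\cdots\ge0$ and $\sum_r\kappa_r^2\le1$.
For each choice of sign, there are infinitely many $n$ such that
\[
\pm(G_r(n)-1)>c\,\kappa_r\qquad\text{for all }1\le r\le \frac{c\log n}{\log\log n}.
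\]
\end{theorem}

For example, $\kappa_r$ may be a constant multiple of $r^{-2/3}$, as in \eqref{Sel}, or of $r^{-1/2}/\log 2r$.
A sequence which is constant on $[1,r]$ gives \eqref{Sel} with $\alpha=1/2$ for every $r\ge1$.

We use the resonance method of Montgomery and Odlyzko \cite{MO} and Soundararajan \cite{So}, which was applied to $S(t+h)-S(t)$ in \cite{IKT}.
Our resonator is a truncated Riesz product, containing both $p^{it}$ and $p^{-it}$.
It is not an ordinary Dirichlet polynomial, so the limitation $\sqrt2$ proved in \cite{IKT} does not apply to it.
To deal with zeros off the critical line, we carry out Selberg's argument \cite{Se} for the approximation of $S(t)$ with respect to the measure defined by the resonator.

For this we need the second moment of $\zeta$ twisted by a long factorable weight.
Deshouillers and Iwaniec \cite{DI2} bounded such moments for total length $T^{3/5-\eps}$, and Bettin, Chandee, and Radziwi\l\l\ \cite{BCR} gave an asymptotic formula.
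We follow their strategy and reach $T^{66/107-\eps}$ by means of an estimate of Pascadi \cite{Pa1}.
The exponent $66/107$ comes from the same kind of exponential sum in the works \cite{Li, Pa1} on arithmetic progressions, and the relevance of that sum to moments of $\zeta$ was pointed out in \cite[\S1]{Pa2}.

Throughout, $T$ is large, $L=\log T$, $e(x)=e^{2\pi ix}$, and $\widehat g(\xi)=\int g(x)e(-x\xi)\,dx$.
Implied constants may depend on $E$ and on parameters fixed in terms of $E$, but not on $T$, $R$, or the $\kappa_j$.

\section{\textbf{Proofs of Theorems \ref{T1}, \ref{T2}, and \ref{T3}}}\label{S2}

The three theorems follow from \eqref{RvM} and the next lemma, which we prove in Section \ref{S4}.

\begin{lemma}\label{LS}
Let $0<E<264/107$ and $1\le R\le L/\log L$.
Let $\varphi$ be a real function supported in $[0,L]$ with $\int\varphi^2\le E$.
Then there is a set of $t\in[5T/4,7T/4]$, of measure at least $e^{-O(R)}T$, on which
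\begin{equation}\label{Sprofile}
S\Big(t+\frac{2\pi x}{L}\Big)-S(t)=-\int_0^x\varphi(v)\,dv+O\Big(\log 2x+\frac{x}{\sqrt R}\Big)
\end{equation}
for all integers $1\le x\le L$. The implied constants depend only on $E$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\kappa_j=0$ for $j>R$. By changing $C$, we may assume that $R$ is large in terms of $E$.
Fix an integer $H\ge16$ such that $E'=E/(1-2/\sqrt H)<264/107$.
Define $\psi$ on $[0,\infty)$ by $\psi(r)=\sum_{j\le r}(1+\kappa_j)$ at the multiples $r$ of $H$, and by linear interpolation between them.
The Cauchy--Schwarz inequality gives
\[
|\psi'-1|\le\frac{2}{\sqrt H}\le\frac12,\qquad\int_0^\infty(\psi'-1)^2\le E,\qquad
\psi(r)=\sum_{j\le r}(1+\kappa_j)+O(1).
\]
The function $\varphi=1-(\psi^{-1})'$ is supported in $[0,L]$, and $\int\varphi^2=\int(\psi'-1)^2/\psi'\le E'$.
Take $t$ in the set given by Lemma \ref{LS}.
After removing a null set, no point $t+2\pi x/L$ with $x\in\mathbb Z$ is an ordinate.
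By \eqref{RvM},
\begin{equation}\label{count}
N\Big(t+\frac{2\pi x}{L}\Big)-N(t)=\psi^{-1}(x)+O\Big(\log 2x+\frac x{\sqrt R}\Big)
\end{equation}
for all integers $1\le x\le L$.

Let $n$ be the least index with $\gamma_n>t$, and put $x_r=(\gamma_{n+r}-t)L/2\pi$ for $0\le r\le R$.
Since $R$ is large, the right side of \eqref{count} is at least $x/2-O(1)$, so $x_r\le2r+O(1)$.
The left side is at most $r$ for $x=\lfloor x_r\rfloor$ and at least $r+1$ for $x=\lceil x_r\rceil$. Hence
\[
x_r=\psi(r)+O\big(\log(r+2)+r/\sqrt R\big).
\]
As $x_0\ll1$ and $\log\gamma_n=L+O(1)$, the index $n$ has the required property.
The bound $x_0\ll1$ also shows that each $n$ arises from a set of $t$ of measure $O(1/L)$, which gives the stated number of indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\Theta<\Theta'<\sqrt{264/107}$.
Apply Theorem \ref{T1} with $R=Br$, with $\kappa_j=\pm\Theta'/\sqrt r$ for $j\le r$, and with $\kappa_j=0$ for $j>r$.
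If the integer $B$ and $r$ are large in terms of $\Theta$ and $\Theta'$, the error $C(\log2r+\sqrt{r/B})$ is less than $\frac12(\Theta'-\Theta)\sqrt r$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $C=C(1)\ge1$, $R=\lfloor L/\log L\rfloor$, and $R'=\lfloor R/16C^2\rfloor$.
Consider the sequence equal to $\pm\frac14(\kappa_j+j^{-2/3}+R'^{-1/2})$ for $j\le R'$ and to $0$ afterwards.
Its $\ell^2$-norm is at most $1$, because $\zeta(4/3)<4$.
Let $n$ be an index given for it by Theorem \ref{T1}, and put $D(r)=\pm r(G_r(n)-1)$ and $D(0)=0$.
For an absolute integer $r_0$, we have
\[
D(r)\ge\frac14\sum_{j\le r}\kappa_j+\frac{r^{1/3}}4-C\log2r\ge1+\frac14\sum_{j\le r}\kappa_j\qquad(r_0\le r\le R').
\]
To include the small values of $r$, we move the starting point.
Let $m$ minimize $D(m)-m/4r_0$ over the integers in $[0,2r_0]$.
The minimum is at most $0$, so $m<r_0$ and $D(m)\le1/4$. Therefore
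\[
D(m+r)-D(m)\ge
\begin{cases}
r/4r_0&\text{if }1\le r\le r_0,\\
(3+r\kappa_r)/4&\text{if }r_0<r\le R'-r_0.
\end{cases}
\]
In both cases this is at least $(1+r\kappa_r)/8r_0$.
The left side equals $\pm r(G_r(n+m)-1)+O(1/T)$, and $\log(n+m)\sim L$.
Thus $n+m$ is a suitable index for every large $T$.
\end{proof}

\section{\textbf{A twisted second moment}}\label{S3}

In this section the letters $r,s,C,D,N,R,S$ have only a local meaning, and $\eps>0$ is arbitrarily small, not always the same.
We write $n\sim N$ for $N<n\le2N$, and $\Kl(m,n;c)=\sum_{(x,c)=1}e((mx+n\ol x)/c)$, where $x$ runs modulo $c$.

We quote the Deshouillers--Iwaniec type bound of Pascadi \cite[\S3]{Pa1}.
It refines \cite[Theorem 11]{DI1}, and the exponent $7/32$ is the Kim--Sarnak bound \cite[Appendix 2]{Ki}.

\begin{lemma}\label{LDI}
Let $1\ll C,M,N,R,S\ll T^{O(1)}$, let $\xi\in\RR$, and let $b_{n,r,s}$ be complex numbers.
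Let $g$ be smooth and supported in a fixed compact subset of $(0,\infty)^2$, with each derivative $O(1)$. Then
\begin{multline*}
\sum_{\substack{r\sim R,\ s\sim S\\(r,s)=1}}\sum_{m\sim M}e(m\xi)\sum_{n\sim N}b_{n,r,s}\sum_{(c,r)=1}g\Big(\frac cC,\frac sS\Big)\Kl(m\ol r,\pm n;sc)\\
\ll T^\eps\bigg(1+\frac{CS\sqrt R}{\max(M,RS)\sqrt{\max(N,RS)}}\bigg)^{7/32}\sqrt{MRS}\,\|b\|_2\\
\times\frac{(CS\sqrt R+\sqrt{MN}+C\sqrt{SM})(CS\sqrt R+\sqrt{MN}+C\sqrt{SN})}{CS\sqrt R+\sqrt{MN}}.
\end{multline*}
\end{lemma}

\begin{lemma}\label{LK}
Let $0<\theta_1<25/214$ and $0<\theta_2<1/2$. There is $\delta>0$ with the following property.
Let $\frac12\le U,V\le T^{\theta_1}$, $\frac12\le C,D\le T^{\theta_2}$, $K=CDUV$, and $\frac12\le N\le KT^{\delta-1}$.
Then, for any coefficients of modulus at most $1$,
\[
\Sigma:=\mathop{\sum_{u\sim U,\ v\sim V}\ \sum_{c\sim C,\ d\sim D}}_{(ud,vc)=1}\ \sum_{n\sim N}\alpha_{u,v}\,\beta_{c,d}\,\nu_n\,e\Big(\frac{n\,\ol{ud}}{vc}\Big)\ll KT^{-\delta}.
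\]
\end{lemma}

\begin{proof}
Put $Z=UV$. For small $\delta$, the hypothesis on $N$ gives
\begin{equation}\label{sizes}
N/Z\le T^{2\theta_2-1+\delta}\le1,\qquad C\gg T^{1/2-2\theta_1-\delta}\ge U.
\end{equation}
Colour each prime red or blue, independently and with equal probability.
For coprime $u,v$, the probability that all prime factors of $u$ are red and all those of $v$ are blue is $\gg T^{-\eps}$.
So $\Sigma$ is an average of sums in which $\alpha_{u,v}\ll T^\eps$ is supported on such pairs.
At the cost of a factor $T^\eps$, we may therefore assume that $(uu',vv')=1$ whenever $\alpha_{u,v}\alpha_{u',v'}\ne0$.

Fix a smooth $g\ge0$, compactly supported in $(0,\infty)$ and equal to $1$ on $[1,2]$.
The Cauchy--Schwarz inequality in $c,d$ gives
\begin{equation}\label{CS}
\frac{|\Sigma|^2}{K^2}\ll\frac{T^\eps}{CDZ^2}\bigg|\sum_{\ell,r,s}b_{\ell,r,s}\sum_{\substack{c,d\\(rd,sc)=1}}g\Big(\frac cC\Big)g\Big(\frac dD\Big)e\Big(\frac{\ell\,\ol{rd}}{sc}\Big)\bigg|,
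\end{equation}
where $|b_{\ell,r,s}|$ is at most the number of $(u,v,n,u',v',n')$ with
\[
r=uu',\qquad s=vv',\qquad\ell=nu'v'-n'uv.
\]
In particular, $|\ell|\ll NZ\le Z^2$. The divisor bound gives
\[
\sum_{r,s}|b_{0,r,s}|\ll T^\eps NZ,\qquad\|b\|_1\ll N^2Z^2,\qquad\|b\|_2^2\ll T^\eps N^2Z^2.
\]
For the last bound, note that $r$ and $s$ have $O(T^\eps)$ factorizations, and that the equation $(n_1-n_2)u'v'=(n_1'-n_2')uv$ has $O(N^2Z^2+T^\eps N^3Z)$ solutions.
By \eqref{sizes}, the terms $\ell=0$ contribute $O(T^{2\theta_2-1+\delta+\eps})$ to \eqref{CS}.

For $\ell\ne0$ and $(r,sc)=1$, Poisson summation turns the sum over $d$ into
\[
\sum_{m\in\mathbb Z}\Kl(m\ol r,\ell;sc)\int g\Big(\frac{\xi sc}D\Big)e(-m\xi)\,d\xi.
\]
Here $\xi\asymp D/(CV^2)$, and the terms with $|m|>T^\eps CV^2/D$ are negligible.
Since $|\Kl(0,\ell;sc)|\le s\,(\ell,c)$, the terms $m=0$ contribute to \eqref{CS}
\[
\ll T^\eps N^2/C\le CD^2Z^2\,T^{2\delta-2+\eps}\le T^{4\theta_1-1/2+2\delta+\eps}.
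\]

We divide the other terms into dyadic ranges of $|m|,|\ell|,r,s$.
For each $\xi$ we apply Lemma \ref{LDI}, with $R\asymp U^2$, $S\asymp V^2$, and $M\le T^\eps CV^2/D$.
As $|\ell|\ll RS$ and $\sqrt R\ll C$, the last fraction in that lemma is $\ll CS\sqrt R+C\sqrt{SM}$.
Hence the contribution to \eqref{CS} is
\begin{align*}
&\ll T^\eps\frac{NZ}{\sqrt{CD}}\Big(1+\frac1U\sqrt{\frac CD}\Big)\Big(1+\frac{C}{U^2V}\Big)^{7/32}\\
&\ll T^{\delta-1+\eps}\big(U^2V^2\sqrt{CD}+UV^2C\big)\Big(1+\Big(\frac C{U^2V}\Big)^{7/32}\Big).
\end{align*}
After multiplying out, every exponent of $C,D,U,V$ is nonnegative.
We may thus put $C=D=T^{1/2}$ and $U=V=T^{\theta_1}$, which gives $O(T^{(214\theta_1-25)/64+\delta+\eps})$.
All three contributions are $O(T^{-2\delta})$ when $\delta$ is small.
\end{proof}

Let $X(p)$ be independent random variables, uniform on the unit circle, and extend $X$ multiplicatively to the positive rationals.
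By a \emph{polynomial of height at most $H$} we mean a sum
\[
W=\sum_{\substack{a,b\le H\\(a,b)=1}}w(a/b)X(a/b).
\]
The height of a product is at most the product of the heights.
We write $W[t]$ for the value of $W$ at $X(p)=p^{-it}$.
For $\Re s>1/2$ we put $\zeta(s,X)=\sum_nX(n)n^{-s}$; this series and its Euler product converge in mean square.
Finally, let $\sigma_0=\frac12+\frac1L$.

\begin{lemma}\label{LT}
Let $0<\theta_1<25/214$ and $0<\theta_2<1/2$. There is $\eps_0>0$ with the following property.
Let $W_0,W_1,W_2$ be nonnegative polynomials of heights at most $T^{\eps_0},T^{\theta_1},T^{\theta_2}$ respectively, with coefficients bounded by $T^{\eps_0}(ab)^{-1/2}$.
Suppose that $W_1$ and $W_2$ involve disjoint sets of primes.
Then $W=W_0W_1W_2$ satisfies
\[
\frac1T\int_{T/2}^{3T}|\zeta(\sigma_0+it)|^2\,W[t]\,dt\ll\EE\big(|\zeta(\sigma_0,X)|^2\,W\big)+T^{-\eps_0}.
\]
\end{lemma}

\begin{proof}
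As in Conrey \cite{Co}, we use the Estermann function.
Put $\alpha=1/L$ and $s=\frac12+it$, and denote Mellin transforms by a tilde.
Fix a smooth $\omega\ge0$, compactly supported in $(0,\infty)$ and equal to $1$ on $[\frac1{4\pi},\frac3{2\pi}]$, and let $\Omega(x)=e(-x)\omega(x/T)$.
Choose a compact interval $I\subset(0,\infty)$ whose interior contains $2\pi\operatorname{supp}\omega$.
For $t/T\notin I$ and bounded $\sigma$, integration by parts gives $\widetilde\Omega(\sigma+it)\ll_B(T+|t|)^{-B}$ for every $B$.
For $t/T\in I$, the method of stationary phase gives
\[
\widetilde\Omega(s)=\Big(\frac t{2\pi}\Big)^{it}e^{-i(t+\pi/4)}\,\omega\Big(\frac t{2\pi T}\Big)+O\Big(\frac1T\Big).
\]
In this range, the functional equation of $\zeta$ and Stirling's formula show that
\[
\widetilde\Omega(s)\zeta(s+\alpha)\zeta(s-\alpha)=\Big\{\Big(\frac t{2\pi}\Big)^{\alpha}\omega\Big(\frac t{2\pi T}\Big)+O\Big(\frac1T\Big)\Big\}|\zeta(\sigma_0+it)|^2.
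\]
If $\eps_0$ is small, the coefficients of $W$ satisfy $\sum|w(a/b)|\ll T^{2/3}$.
Since $W\ge0$ and $\int_{t/T\in I}|\zeta(\sigma_0+it)|^2dt\ll TL$, the left side of the lemma is at most
\begin{equation}\label{JJ}
\frac{2\pi}T\Re\sum_{a,b}w(a/b)\,\mathcal J(a/b)+O(T^{-1/4}),
\end{equation}
where
\[
\mathcal J(a/b)=\frac1{2\pi i}\int_{(1/2)}\widetilde\Omega(s)\zeta(s+\alpha)\zeta(s-\alpha)\Big(\frac ab\Big)^{1/2-s}ds.
\]
Move this integral to $\Re s=2$. The residues are negligible, and so
\[
\mathcal J(a/b)=\sqrt{\frac ab}\sum_{m\ge1}\tau_\alpha(m)\,e\Big(-\frac{ma}b\Big)\,\omega\Big(\frac{ma}{bT}\Big)+O(T^{-10}),
\]
where $\tau_\alpha(m)=\sum_{m_1m_2=m}(m_1/m_2)^\alpha$.

For $(h,b)=1$, the function $\mathcal D(z,h/b)=\sum_m\tau_\alpha(m)e(mh/b)m^{-z}$ is holomorphic apart from simple poles at $z=1\pm\alpha$, with residues $b^{-1\mp2\alpha}\zeta(1\pm2\alpha)$. It satisfies
\begin{multline*}
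\mathcal D(z,h/b)=2(2\pi)^{2z-2}b^{1-2z}\Gamma(1-z+\alpha)\Gamma(1-z-\alpha)\\
\times\big\{\cos(\pi\alpha)\,\mathcal D(1-z,\ol h/b)-\cos(\pi z)\,\mathcal D(1-z,-\ol h/b)\big\};
\end{multline*}
see \cite[Lemma 3.7]{Mo}. Applying Mellin inversion to $\omega$ and moving to $\Re z=-1$, we obtain
\begin{align}
\mathcal J(a/b)&=\sum_\pm\widetilde\omega(1\pm\alpha)\,\zeta(1\pm2\alpha)\,T^{1\pm\alpha}(ab)^{-1/2\mp\alpha}+\mathcal E(a/b)+O(T^{-10}),\label{main}\\
\mathcal E(a/b)&=\sqrt{ab}\sum_\pm\sum_{n\ge1}\frac{\tau_\alpha(n)}n\,e\Big(\pm\frac{n\ol a}b\Big)\int_{(-1)}F_\pm(z)\Big(\frac{nT}{ab}\Big)^zdz.\label{dual}
\end{align}
The functions $F_\pm$ do not depend on $a,b,n$. They are holomorphic for $\Re z\le1-\eps_0$ and decay rapidly on vertical lines, uniformly in $T$.

Since $\EE(|\zeta(\sigma_0,X)|^2X(a/b))=\zeta(1+2\alpha)(ab)^{-\sigma_0}$, the term of \eqref{main} with the upper sign contributes $O(\EE(|\zeta(\sigma_0,X)|^2W))$ to \eqref{JJ}.
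The sum $\sum w(a/b)(ab)^{-1/2+\alpha}$ is the expectation of $W$ times a finite product of Poisson kernels, so it is nonnegative.
As $\zeta(1-2\alpha)<0$, the term with the lower sign may be discarded.

It remains to bound $T^{-1}\sum w(a/b)\mathcal E(a/b)$, which is linear in $W$.
Split each monomial of $W_0$ into its part on the primes of $W_1$ and its part on the other primes.
This writes $W$ as a sum of at most $T^{2\eps_0}$ products $W_1'W_2'$ of polynomials in disjoint sets of primes.
Here $W_j'$ has height at most $T^{\theta_j+\eps_0}$ and coefficients $\ll T^{O(\eps_0)}(ab)^{-1/2}$.
Monomials $X(u/v)$ of $W_1'$ and $X(d/c)$ of $W_2'$ give the reduced fraction with $a=ud$ and $b=vc$.

Let $\delta$ be given by Lemma \ref{LK} for fixed admissible exponents slightly larger than $\theta_1,\theta_2$, and take $\eps_0$ small in terms of these choices.
Divide $u,v,c,d,n$ into dyadic ranges, with $ab\asymp K$ and $n\sim N$.
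If $N>KT^{\eps_0-1}$, moving the integral in \eqref{dual} far to the left shows that the contribution is negligible.
Otherwise we move it to $\Re z=1-\eps_0$.
For fixed $z$ the variables are separated, and we are left with $T^{O(\eps_0)}K^{-1}$ times a sum $\Sigma$ as in Lemma \ref{LK}, or its conjugate.
The total is $\ll T^{O(\eps_0)-\delta}\ll T^{-\eps_0}$.
\end{proof}

\section{\textbf{Proof of Lemma \ref{LS}}}\label{S4}

Fix $E/4<\theta'<\theta<66/107=25/214+1/2$.
Then fix a large integer $J$ and $1\le J_1<J$ such that
\[
\theta(1+1/J)<1,\qquad\theta_1:=\theta J_1/J<25/214,\qquad\theta_2:=\theta-\theta_1<1/2.
\]
Let $\eps_0\le1$ be as in Lemma \ref{LT}, and put $A=2/\eps_0$ and $\eta=\eps_0/2$.

Write $\xi_p=(\log p)/L$. Mertens' estimates give, for $\lambda\ge0$,
\begin{equation}\label{Mer}
\sum_{p\le T}\frac{\min(1,\lambda\xi_p)}p\ll\log(2+\lambda),\qquad
\sum_p\frac{\min(1,\lambda\xi_p)^2}{p\,\xi_p}\ll\lambda.
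\end{equation}
For $0<v_1<v_2$, a \emph{cutoff for $(v_1,v_2)$} is a smooth compactly supported function $g:\RR\to[0,1]$ with $g=1$ on $[0,v_1]$, $g=0$ on $[v_2,\infty)$, and $\widehat g(\tau)\ll\exp(-|\tau|^{2/3})$.
One is obtained by convolving the indicator function of an interval with a narrow bump function of Gevrey class $4/3$.

\subsection{The resonator}
Let $I_2,I_3,I_5,\dots$ be consecutive intervals starting at $0$, with $|I_p|=\xi_p/p$.
By Mertens' theorem, every point of $I_p$ is $\xi_p+O(1/L)$.
Let $\cP$ be the set of primes with $T^{A/R}<p\le T$, and put
\[
f(p)=\frac1{2\sqrt p}\cdot\frac1{|I_p|}\int_{I_p}\widehat\varphi(\xi)\,d\xi\qquad(p\in\cP).
\]
Put $f(p)=0$ for the other primes, and extend $f$ to a multiplicative function supported on the squarefree integers.
We have $|\widehat\varphi|\le2\sqrt L$ and $\int_0^\infty|\widehat\varphi|^2\le E/2$, while $p>L^A$ for $p\in\cP$. Hence
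\begin{equation}\label{fb}
\begin{gathered}
2|f(p)|\le p^{-1/2+1/A},\qquad|f(p)|^2\le\frac1L,\\
\sum_p|f(p)|^2\xi_p\le\frac E8,\qquad\sum_p|f(p)|^2\le R.
\end{gathered}
\end{equation}
By \eqref{Mer} and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{fc}
\sum_p\frac{|f(p)|\min(1,\lambda\xi_p)}{\sqrt p}\ll\sqrt\lambda.
\end{equation}

Divide $\cP$ into sets $\cP_1,\dots,\cP_J$, possibly empty, with $\sum_{p\in\cP_j}|f(p)|^2\xi_p\le E/8J+1/L$.
Let $g$ be a cutoff for $(\theta'/2J,\theta/2J)$, and define
\[
Q=\prod_{j\le J}Q_j,\qquad
Q_j=\sum_{\substack{(a,b)=1\\p\mid ab\,\Rightarrow\,p\in\cP_j}}f(a)\ol{f(b)}\,g\Big(\frac{\log a}L\Big)g\Big(\frac{\log b}L\Big)X(a/b).
\]
Then $|Q_j|^2$ has height at most $T^{\theta/J}$.
Put $\cN_j=\prod_{p\in\cP_j}(1+2|f(p)|^2)$ and $\cN=\prod_j\cN_j$, so that $1\le\cN\le e^{2R}$. We claim that
\begin{equation}\label{norm}
\EE|Q|^2\gg\cN.
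\end{equation}
Indeed, give the pair $(a,b)$ in the sum for $Q_j$ the probability $|f(ab)|^2/\cN_j$.
A prime $p$ divides $a$ with probability at most $|f(p)|^2$, and the same holds for $b$ conditionally on $a$.
Since $E/8<\theta'/2$, two applications of Markov's inequality show that $a,b\le T^{\theta'/2J}$ with probability $\gg1$.
Thus $\EE|Q_j|^2\gg\cN_j$, and \eqref{norm} follows by independence.

Next we remove the cutoffs. For $\tau=(\tau_j,\tau_j')_{j\le J}\in\RR^{2J}$, put
\[
Q^\tau=\prod_{j\le J}Q_j^\tau,\qquad
Q_j^\tau=\prod_{p\in\cP_j}\Big(1+e(\tau_j\xi_p)f(p)X(p)+e(\tau_j'\xi_p)\ol{f(p)X(p)}\Big).
\]
Fourier inversion gives $Q=\int\fg(\tau)Q^\tau d\tau$ with $\fg(\tau)=\prod_j\widehat g(\tau_j)\widehat g(\tau_j')$.
Here $\fg(\tau)\ll\exp(-|\tau|^{2/3})$, where $|\tau|$ is the maximum norm.
As $\EE|Q^\tau|^2=\cN$, the formula $\EE_\tau Y=\EE(Y|Q^\tau|^2)/\cN$ defines a probability measure.
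Under it the $X(p)$ are still independent. They are uniform for $p\notin\cP$, and for $p\in\cP_j$ we have
\begin{equation}\label{mean}
\begin{gathered}
\EE_\tau\ol{X(p)}=f(p)\,\frac{e(\tau_j\xi_p)+e(-\tau_j'\xi_p)}{1+2|f(p)|^2},\\
|\EE_\tau X(p)^2|\le|f(p)|^2,\qquad\EE_\tau X(p)^m=0\quad(m\ge3).
\end{gathered}
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{norm}, every random variable $Y\ge0$ satisfies
\begin{equation}\label{mix}
\frac{\EE(Y|Q|^2)}{\EE|Q|^2}\ll\int|\fg(\tau)|\,\EE_\tau Y\,d\tau.
\end{equation}

Fix a smooth $\Phi\ge0$ supported in $[5/4,7/4]$ with $\int\Phi=1$.
Let $\nu$ be the probability measure proportional to $|Q[t]|^2\Phi(t/T)\,dt$.
Suppose that $W\ge0$ is a polynomial of height at most $H=T^{\theta(1+1/J)}$.
Its coefficients are bounded by $\EE W$, and $|\log(a/b)|\ge1/H$ for distinct $a,b\le H$.
The rapid decay of $\widehat\Phi$ then gives
\begin{equation}\label{diag}
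\int W[t]\,\Phi(t/T)\,dt=(T+O(1))\,\EE W.
\end{equation}
Applying this to $|Q|^2$ and $Y|Q|^2$, and using \eqref{mix}, we find that
\begin{equation}\label{transfer}
\int Y[t]\,d\nu(t)\ll\int|\fg(\tau)|\,\EE_\tau Y\,d\tau
\end{equation}
for every polynomial $Y\ge0$ of height at most $T^{\theta/J}$.

\subsection{Zeros off the critical line}
For $y\ge2$, let $\mathcal Z_y$ be the set of $t$ for which no zero satisfies both
\[
\beta>\frac12+\frac2{\log y}\quad\text{and}\quad|t-\gamma|\le\frac{y^{3(\beta-1/2)}}{\log y}.
\]
The following is the case $t\in\mathcal Z_y$ of Selberg's unconditional formula \cite[Theorem 2]{Se}.

\begin{lemma}\label{LSel}
Let $t\ge2$, $2\le y\le t^2$, $t\in\mathcal Z_y$, and $\sigma_1=\frac12+\frac4{\log y}$. Then
\[
S(t)=-\frac1\pi\sum_{2\le n<y^3}\frac{\Lambda_y(n)\sin(t\log n)}{n^{\sigma_1}\log n}
+O\bigg(\frac1{\log y}\bigg|\sum_{n<y^3}\frac{\Lambda_y(n)}{n^{\sigma_1+it}}\bigg|+\frac{\log t}{\log y}\bigg).
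\]
Here Selberg's weights satisfy $0\le\Lambda_y(n)\le\Lambda(n)$, with $\Lambda_y(n)=\Lambda(n)$ for $n\le y$ and $\Lambda_y(n)=0$ for $n\ge y^3$.
\end{lemma}

We now show that this lemma applies outside a set of small $\nu$-measure.

\begin{lemma}\label{LZ}
Let $12/\eta\le\Delta\le\sqrt L$, $y=T^{1/\Delta}$, and $0\le u\le2\pi$. Then
\[
\nu\{t:t+u\notin\mathcal Z_y\}\ll e^{-\eta\Delta/8}.
\]
\end{lemma}

\begin{proof}
Let $g_0$ be a cutoff for $(\eta,2\eta)$ and put $M(s)=\sum_n\mu(n)g_0(\frac{\log n}L)n^{-s}$.
Define $M(s,X)$ by inserting $X(n)$ in this sum. For $\Re s=\sigma_0$,
\[
\zeta(s,X)M(s,X)=\int\widehat g_0(\lambda)\prod_p\Big(1+(1-e(\lambda\xi_p))\frac{X(p)p^{-s}}{1-X(p)p^{-s}}\Big)\,d\lambda.
\]
By \eqref{mean}, the mean square under $\EE_\tau$ of the factor at $p$ is
\[
1+O\bigg(\frac{|f(p)|\min(1,|\lambda|\xi_p)}{\sqrt p}+\frac{\min(1,|\lambda|\xi_p)^2}{p^{2\sigma_0}}\bigg).
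\]
Using \eqref{Mer}, \eqref{fc}, and $\sum_{p>T}p^{-2\sigma_0}\ll1$, we see that the mean square of the product is $\ll\exp(O(\sqrt{|\lambda|}))$.
The decay of $\widehat g_0$ gives $\EE_\tau|\zeta(s,X)M(s,X)|^2\ll1$, uniformly in $\tau$ and $s$. By \eqref{mix},
\begin{equation}\label{model}
\EE\big(|\zeta(s,X)M(s,X)|^2|Q|^2\big)\ll\EE|Q|^2\qquad(\Re s=\sigma_0).
\end{equation}

The coefficients of $W_1=\prod_{j\le J_1}|Q_j|^2$ and $W_2=\prod_{j>J_1}|Q_j|^2$ are majorized by those of $\prod_p(1+2|f(p)|\Re X(p))^2$.
By \eqref{fb}, they are at most $\cN(ab)^{-1/2+1/A}\le T^{\eps_0}(ab)^{-1/2}$, since $ab\le T$ and $\cN=T^{o(1)}$.
Hence Lemma \ref{LT} applies with $W_0=|M(\sigma_0,X)|^2$, and it still applies if $X(p)$ is replaced by $X(p)p^{iv}$ in $W_1$ and $W_2$.
Put $\Psi=\zeta M-1$. Together with \eqref{diag} and \eqref{model}, that lemma gives
\[
\int|\Psi(\sigma_0+i(t+v))|^2\,d\nu(t)\ll1\qquad(|v|\le T/2).
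\]

The Dirichlet coefficients of $\Psi$ vanish for $n\le T^\eta$, so $\Psi\ll T^{-\eta/2}$ on $\Re s=2$.
For $|v|\le T/4$, apply the three lines theorem in $\sigma_0\le\Re z\le2$ to the $L^2(\nu)$-valued holomorphic function
\[
z\longmapsto\Psi(z+it)\,\frac{z+it-1}{z+it+1}\,e^{(z-iv)^2}.
\]
Its norm is $O(1)$ on the whole left edge, because the Gaussian factor overwhelms the polynomial growth of the rest when $|\operatorname{Im}z|>T/2$. We obtain
\begin{equation}\label{decay}
\int|\Psi(\tfrac12+w+i(t+v))|^2\,d\nu(t)\ll T^{-\eta w/2}\qquad(1/L\le w\le1,\ |v|\le T/4).
\end{equation}

Suppose that $t+u\notin\mathcal Z_y$, and let $\rho$ be a zero responsible for this.
Then $\Psi(\rho)=-1$, and the subharmonicity of $|\Psi|^2$ on the disc of radius $1/L$ about $\rho$ gives
\[
1\ll L^2\int_{\Delta/L}^1\int_{|v-u|\le3y^{3w}\Delta/L}|\Psi(\tfrac12+w+i(t+v))|^2\,dv\,dw.
\]
By \eqref{decay} and $y^3\le T^{\eta/4}$, the integral of the right side with respect to $\nu$ is $\ll\Delta e^{-\eta\Delta/4}$. This proves the lemma.
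\end{proof}

\subsection{Completion of the proof}
Let $1\le x\le L$ be an integer, and put
\[
u=\frac{2\pi x}L,\qquad k=k_0+\lceil\log x\rceil,\qquad y=T^{1/(Bk)},\qquad B=\max\Big(\frac{16}\eta,\frac{6J}\theta\Big).
\]
The positive integer $k_0$ will be fixed later, and until then no implied constant depends on it.
Let $K_x(\xi)=\int_0^xe(\xi v)\,dv$, so that $|K_x(\xi)|\le\min(x,1/|\xi|)$. By Parseval's formula,
\[
F(x):=\int_0^x\varphi(v)\,dv=2\Re\int_0^\infty\widehat\varphi(\xi)K_x(\xi)\,d\xi.
\]
Put $\varpi_p=p^{-4/\log y}\Lambda_y(p)/\log p$. Then $0\le\varpi_p\le1$ and $1-\varpi_p\ll\min(1,k\xi_p)$. Define
\[
P=2\Re\sum_{p<y^3}\frac{\varpi_p\,\xi_p}{\sqrt p}K_x(\xi_p)\ol{X(p)},\qquad
P^*=\sum_{p<y^3}\frac{\varpi_p\log p}{\sqrt p\,\log y}X(p).
\]
By Lemma \ref{LZ}, both $t$ and $t+u$ lie in $\mathcal Z_y$ outside a set of $\nu$-measure $O(e^{-2k})$.
For such $t$, Lemma \ref{LSel} and the identity $p^{-iu}-1=-2\pi i\xi_p\ol{K_x(\xi_p)}$ give
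\begin{equation}\label{SP}
S(t+u)-S(t)=-P[t]+O\big(|P^*[t]|+|P^*[t+u]|+k\big).
\end{equation}
Here the squares of primes contribute $O(\log2x)$ to the difference of the main terms, by \eqref{Mer}. All other contributions of proper prime powers are $O(1)$.

We compute the mean of $P$. By \eqref{mean} and the definition of $f$,
\[
\EE_\tau P=2\Re\int_0^\infty\widehat\varphi(\xi)K^\tau(\xi)\,d\xi,
\]
where $K^\tau=m_pK_x(\xi_p)$ on $I_p$ for $p\in\cP$, $K^\tau=0$ elsewhere, and, for $p\in\cP_j$,
\[
m_p=\varpi_p\,\frac{e(\tau_j\xi_p)+e(-\tau_j'\xi_p)}{2(1+2|f(p)|^2)}=1+O\big(\min(1,(k+|\tau|)\xi_p)\big).
\]
In the last step we used $|f(p)|^2\le1/L\le\xi_p$.

We estimate $\int_0^\infty|K^\tau-K_x|^2$ in three parts.
First, the intervals $I_p$ with $p\in\cP$ cover all $\xi$ with $(A+1)/R\le\xi\le1/2$, so their complement contributes $O(x^2/R+1)$.
Secondly, replacing $m_p$ by $1$ costs $O(k+|\tau|)$, by the second bound in \eqref{Mer}.
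Thirdly, since $\xi-\xi_p\ll1/L$ on $I_p$, replacing $K_x(\xi_p)$ by $K_x(\xi)$ costs
\[
\ll L^{-2}\int_\RR|K_x'(\xi)|^2d\xi\ll x^3/L^2\le x^2/R.
\]
The Cauchy--Schwarz inequality now gives
\[
\EE_\tau P=F(x)+O\big(x/\sqrt R+\sqrt{k+|\tau|}\big).
\]

Under $\EE_\tau$, the terms of $P$ are independent, and the term at $p$ is $\ll\min(1,x\xi_p)/\sqrt p$.
By \eqref{Mer}, the squares of these bounds have sum $O(k)$.
Hoeffding's inequality therefore shows that the $L^{2k}$-norm of $P-\EE_\tau P$ is $O(k)$.
The polynomial $(P-F(x))^{2k}$ has height at most $y^{6k}\le T^{\theta/J}$, and $(\int|\fg(\tau)||\tau|^kd\tau)^{1/2k}\ll k$.
Thus \eqref{transfer} gives
\[
\Big(\int|P[t]-F(x)|^{2k}d\nu(t)\Big)^{1/2k}\ll k+\frac x{\sqrt R}.
\]
The same argument bounds the $L^{2k}(\nu)$-norms of $P^*[t]$ and $P^*[t+u]$ by $O(\sqrt k)$.
Indeed, their means under $\EE_\tau$ are $O(\sqrt k)$ by \eqref{fc}, and the squared moduli of their coefficients have sum $O(1)$.

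By \eqref{SP} and Markov's inequality,
\[
S(t+u)-S(t)=-F(x)+O(k+x/\sqrt R)
\]
outside a set of $\nu$-measure $\ll e^{-2k}\le e^{-2k_0}x^{-2}$.
We sum over $x$ and fix $k_0$ large.
Then \eqref{Sprofile} holds for all integers $1\le x\le L$ on a set of $\nu$-measure at least $3/4$.

Finally, we pass to Lebesgue measure.
By \eqref{mean} and \eqref{fb}, for all $\tau,\tau^*\in\RR^{2J}$,
\[
\EE_\tau|Q_j^{\tau^*}|^2=\prod_{p\in\cP_j}\big(1+O(|f(p)|^2)\big)\le e^{O(R)}.
\]
Hence $\EE_\tau|Q_j|^2\le e^{O(R)}$, and \eqref{transfer} gives $\int|Q_j[t]|^2d\nu\le e^{O(R)}$ for each $j$.
By Markov's inequality, $|Q[t]|^2\le e^{O(R)}$ on a set of $\nu$-measure at least $3/4$.
On that set the density of $\nu$ is at most $e^{O(R)}/T$, by \eqref{norm} and \eqref{diag}.
The intersection of our two sets has $\nu$-measure at least $1/2$, and so has Lebesgue measure at least $e^{-O(R)}T$.
This completes the proof of Lemma \ref{LS}. \qed

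\section{\textbf{Conditional result}}

\begin{theorem}\label{T4}
Under the Riemann Hypothesis, Theorem \ref{T1} holds for every $0<E<4$.
\end{theorem}

\begin{proof}
The condition $\theta<66/107$ and the parameters $J_1,\eps_0$ were needed only for Lemma \ref{LZ}.
Under the Riemann Hypothesis every $t$ belongs to $\mathcal Z_y$, so that lemma is trivial.
We may then take any $E/4<\theta'<\theta<1$, any $J$ with $\theta(1+1/J)<1$, $A=2$, and $\eta=1/2$.
The rest of Section \ref{S4} and the deduction in Section \ref{S2} are unchanged.
\end{proof}

\section{\textbf{Concluding remark}}

The number $264/107$ is four times the exponent of the longest twist allowed in Lemma \ref{LT}.
Under Selberg's eigenvalue conjecture, the exponent $7/32$ in Lemma \ref{LDI} becomes $0$.
The proof of Lemma \ref{LK} then works for $\theta_1<1/8$, and Theorem \ref{T1} holds for $E<5/2$.

We have not been able to obtain the range $E<4$ unconditionally.
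Nor can we show, even under the Riemann Hypothesis, that $\sqrt r(\lambda_r-1)$ or $\sqrt r(1-\mu_r)$ is unbounded, as the conjecture $\lambda_r=+\infty$, $\mu_r=0$ would require.
In our argument, any $E>4$ would call for \eqref{diag} with polynomials of height greater than $T$.

\begin{thebibliography}{99}

\bibitem{BCR} S. Bettin, V. Chandee, and M. Radziwi\l\l, \emph{The mean square of the product of the Riemann zeta-function with Dirichlet polynomials}, J. Reine Angew. Math. \textbf{729} (2017), 51--79.

\bibitem{BH} A. Bondarenko and W. Heap, \emph{Half-sized gaps between zeros of the Riemann zeta function}, arXiv:2610.26038.

\bibitem{Co} J. B. Conrey, \emph{More than two fifths of the zeros of the Riemann zeta function are on the critical line}, J. Reine Angew. Math. \textbf{399} (1989), 1--26.

\bibitem{CTB} J. B. Conrey and C. L. Turnage-Butterbaugh, \emph{On $r$-gaps between zeros of the Riemann zeta-function}, Bull. Lond. Math. Soc. \textbf{50} (2018), 349--356.

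\bibitem{DI1} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem{DI2} J.-M. Deshouillers and H. Iwaniec, \emph{Power mean-values for Dirichlet's polynomials and the Riemann zeta-function, II}, Acta Arith. \textbf{43} (1984), 305--312.

\bibitem{DPC} B. Durkan and A. Pearce-Crump, \emph{Small and large gaps between zeros of Dirichlet $L$-functions}, arXiv:2610.28527.

\bibitem{In} S. Inoue, \emph{A note on $r$-gaps between zeros of the Riemann zeta-function}, arXiv:2303.06613.

\bibitem{IKT} S. Inoue, H. Kobayashi, and Y. Toma, \emph{Explicit extreme values of the argument of the Riemann zeta-function}, arXiv:2510.14309.

\bibitem{Ki} H. H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, with appendices by D. Ramakrishnan and by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

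\bibitem{Li} J. D. Lichtman, \emph{Primes in arithmetic progressions to large moduli, and Goldbach beyond the square-root barrier}, arXiv:2309.08522.

\bibitem{MO} H. L. Montgomery and A. M. Odlyzko, \emph{Gaps between zeros of the zeta function}, Topics in Classical Number Theory, North-Holland, 1984, 1079--1106.

\bibitem{Mo} Y. Motohashi, \emph{Spectral Theory of the Riemann Zeta-Function}, Cambridge University Press, 1997.

\bibitem{Pa1} A. Pascadi, \emph{Smooth numbers in arithmetic progressions to large moduli}, arXiv:2304.11696.

\bibitem{Pa2} A. Pascadi, \emph{On the exponents of distribution of primes and smooth numbers}, arXiv:2505.00653.

\bibitem{Se} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), no.~5, 89--155.

\bibitem{SCP} A. Selberg, \emph{Collected Papers, Vol.~I}, Springer, 1989.

\bibitem{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

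\bibitem{Ts} K.-M. Tsang, \emph{Some $\Omega$-theorems for the Riemann zeta-function}, Acta Arith. \textbf{46} (1986), 369--395.

\bibitem{Zh} T. Zhao, \emph{Density results for $r$-gaps between zeros of the Riemann zeta-function}, arXiv:2603.17334.

\end{thebibliography}

\end{document}
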